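\documentclass[final,3p,times]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}
\begin{frontmatter}

\title{Fractional Standard Map: Existence of Slow Diverging Attractors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The standard map with Riemann--Liouville memory of order $1<\alpha<2$ is studied analytically. Its attracting slow diverging trajectories have so far been known from simulations. We prove that infinitely many of them coexist at every point below the stability boundary $K=K_c(\alpha)$ of the fixed point. For each sufficiently large integer $M$ there is an interval of initial momenta on which $p_n\sim 2\pi M n^{2-\alpha}/\Gamma(3-\alpha)$, and for small $K$ every $M\neq0$ occurs. We also prove that $K_c(\alpha)$ is the threshold of nonlinear stability and find the exact asymptotics of the slow converging trajectories. For $K\ge K_c(\alpha)$ we construct trajectories which the memory alone carries from near a saddle-node bifurcation to the threshold of period doubling.
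\end{abstract}

\end{frontmatter}

\section{Introduction}

A periodically kicked rotator leads to the standard map \cite{Chirikov}. If its acceleration is replaced by a Riemann--Liouville derivative of order $1<\alpha<2$, the same construction gives a map with power-law memory, the fractional standard map (FSM) \cite{TZ}. Edelman and Tarasov \cite{ET} made the first study of its phase space. They found, partly by computation, that the origin is stable below a curve $K=K_c(\alpha)$. In the same region they observed attracting slow converging trajectories (ASCT) and attracting slow diverging trajectories (ASDT), and they approximated the growth of the momentum on the latter for $\alpha>1.8$. Above the curve they observed cascade of bifurcations type trajectories (CBTT).

Later simulations gave the exponents of convergence and located the CBTTs in the parameter plane \cite{E11,ETa,E13}. In \cite{E11} almost all of this picture is explicitly described as conjectural. The analytic results obtained since include equations for asymptotic cycles \cite{ETa,EH} and linear stability criteria for fixed points and cycles of related maps \cite{CGN,E22,BG,CB}. The strongly chaotic regime of the FSM has been studied by scaling methods \cite{MB}. A local analysis does not show that an ASDT exists. The state of the FSM is its whole history, while only one number, the initial momentum, can be chosen. One has to prove that this one-parameter family of histories reaches the attractor. To our knowledge, no such proof has been given.

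In this paper we prove that infinitely many ASDTs, each with an open basin of initial momenta, exist for all $1<\alpha<2$ and $0<K<K_c(\alpha)$ (Theorem~\ref{T2}). Theorem~\ref{T1} gives their exact asymptotics and establishes $K_c(\alpha)$ as the boundary of nonlinear stability. Theorem~\ref{T3} concerns the initial stage of a CBTT.

The starting point is that the FSM is a monotone recurrence relation of infinite range. This makes available the method of subsolutions, which Angenent \cite{Ang} developed for relations of finite range. The memory acts on a uniformly rotating trajectory as a slowly varying torque. We use subsolutions to build a trajectory which follows a saddle while this torque rises almost to the value at which the saddle merges with a sink. There the trajectory can be transferred to the sink, and it then follows the sink as the torque decays.

\section{FSM, initial conditions, comparison principle}

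The FSM is taken in the form used in \cite{ET},
\begin{equation}\label{fsm}
p_{n+1}=p_n-K\sin x_n,\qquad
x_{n+1}=\frac1{\Gamma(\alpha)}\sum_{i=0}^{n}p_{i+1}V_\alpha(n-i+1),
\end{equation}
where $V_\alpha(k)=k^{\alpha-1}-(k-1)^{\alpha-1}$, $x_0=0$, $K>0$ and $1<\alpha<2$. The coordinate is not reduced modulo $2\pi$, and we set $x_n=0$ for $n<0$. The critical curve is
\begin{equation}\label{Kc}
K_c(\alpha)=\frac{2\Gamma(\alpha)}{V_{\alpha l}},\qquad
V_{\alpha l}=\sum_{k\ge1}(-1)^{k+1}V_\alpha(k).
\end{equation}
We write $\kappa=K/\Gamma(\alpha)$, $\kappa_c=2/V_{\alpha l}$ and $n_+=\max(n,0)$. The letters $c$ and $C$ denote positive constants which may change from line to line.

Define $q_j$, $Q_n$ and $d_j$ by
\[
\mathcal V(z)=\sum_{n\ge0}V_\alpha(n+1)z^n,\quad
\frac1{\mathcal V(z)}=1-\sum_{j\ge1}q_jz^j,\quad
Q_n=\sum_{j>n}q_j,\quad
D(z)=\frac{1-z}{\mathcal V(z)}=\sum_{j\ge0}d_jz^j .
\]
Thus $d_0=1$, $d_1=-1-q_1$, and $d_j=q_{j-1}-q_j$ for $j\ge2$. The sequence $V_\alpha(n+1)=(\alpha-1)\int_n^{n+1}t^{\alpha-2}dt$ is completely monotone, that is, it is the moment sequence of a positive measure on $[0,1]$. By a theorem of Li and Liu \cite[Theorem 2.3]{LL}, the convolution inverse of a completely monotone sequence with first term $1$ has the form $(1,-q_1,-q_2,\dots)$ with $(q_j)_{j\ge1}$ completely monotone. Hence $(d_j)_{j\ge2}$ is completely monotone too.

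Since $\sum_{k\le n}V_\alpha(k)=n^{\alpha-1}$, we have $\mathcal V(z)\sim\Gamma(\alpha)(1-z)^{1-\alpha}$ as $z\uparrow1$. It follows that $\sum q_j=1$ and $\sum Q_nz^n\sim(1-z)^{\alpha-2}/\Gamma(\alpha)$. Karamata's Tauberian theorem and the monotone density theorem \cite[Sec.~1.7]{BGT} give
\begin{equation}\label{asy}
Q_n\sim\frac{n^{1-\alpha}}{\Gamma(\alpha)\Gamma(2-\alpha)},\quad
q_n\sim\frac{\alpha-1}{n}Q_n,\quad
d_n\sim\frac\alpha n q_n,\quad
d_n-d_{n+1}\sim\frac{\alpha+1}{n}d_n .
\end{equation}
In particular, $d_j>0$ for all $j\ne1$. Moment sequences are convex and log-convex. Therefore, for $j\ge2$ and $i\ge0$,
\begin{equation}\label{rho}
\rho_i(j):=\frac{d_{j+i}}{d_j}\ \text{ is nondecreasing in } j,\qquad
1-C_0\frac ij\le\rho_i(j)\le1,
\end{equation}
where $C_0\ge1$ depends only on $\alpha$.

For a sequence $u$ whose increments $v_n=u_n-u_{n-1}$ are bounded as $n\to-\infty$, put
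\begin{equation}\label{L}
Lu_n=\sum_{j\ge0}d_ju_{n+1-j}=\sum_{j\ge1}q_j(v_{n+1}-v_{n+1-j}).
\end{equation}
The operator $L$ annihilates affine sequences. It maps $n_+$ to the sequence equal to $Q_n$ for $n\ge0$ and to zero for $n<0$. Inversion of the convolution in (\ref{fsm}) gives
\begin{equation}\label{mom}
p_n=\Gamma(\alpha)\sum_{j\ge1}q_j(x_n-x_{n-j}),\qquad n\ge1.
\end{equation}
So the FSM is equivalent to $Lx_n+\kappa\sin x_n=0$ for $n\ge1$, with $x_1=p_0/\Gamma(\alpha)$. Directly from (\ref{fsm}), $x_n=x_1n^{\alpha-1}-\kappa\sum_{0<k<n}(n-k)^{\alpha-1}\sin x_k$, whence
\begin{equation}\label{vel}
|x_n-x_{n-1}-x_1V_\alpha(n)|\le\kappa n^{\alpha-1}.
\end{equation}

Given integers $M$ and $m$, pass to the rotating frame $y_n=x_n-2\pi(Mn+m)$. The map becomes
\begin{equation}\label{rot}
Ly_n+\kappa\sin y_n=0\quad(n\ge1),\qquad y_k=-2\pi(Mk+m)\quad(k\le0).
\end{equation}
For fixed $M$, a sequence with these values at $k\le0$ is said to have \emph{offset} $m$. Its past contributes to $Ly_n$ the amount
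\begin{equation}\label{T}
T_n=\sum_{k\le0}d_{n+1-k}y_k=2\pi MQ_n-2\pi mq_n .
\end{equation}
Any sequence with offset $m$ which satisfies the equation for $1\le n<n_2$ coincides up to time $n_2$ with a trajectory of the FSM. We define the basins
\[
B(M,m)=\{p_0:\ x_n-2\pi(Mn+m)\to0\}.
\]

Call $u$ a \emph{subsolution} at $n$ if $Lu_n+\kappa\sin u_n\ge0$. The signs of the $d_j$ give a comparison principle: if $u\le u'$ and $u_n=u'_n$, then $Lu_n\le Lu'_n$. It leads to \emph{Perron's construction}. Fix a set $\mathcal N$ of positive indices, the values of the sequence outside $\mathcal N$, and a number $\beta$. Suppose that some such sequence is a subsolution not exceeding $\beta$ on $\mathcal N$, and let $Y$ be the pointwise supremum of all of them. For each of them $LY_n\ge Lu_n-|d_1|(Y_n-u_n)$. Letting $u_n\to Y_n$ shows that $Y$ is a subsolution on $\mathcal N$. Moreover, $Y$ satisfies the equation at every $n\in\mathcal N$ with $Y_n<\beta$, because otherwise $Y_n$ could be increased.

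\section{Stable fixed point}

Linearization leads to the operator $L+\lambda$ with $\lambda>0$. Its symbol is $\Lambda(z)+\lambda$, where
\[
\Lambda(z)=\frac{D(z)}z=\frac1z+d_1+\sum_{j\ge2}d_jz^{j-1},\qquad \sum_{j\ge2}(j-1)d_j=1 .
\]
If $|z|\le1$ and $z$ is not real, then $|\mathrm{Im}\,z^k|<k|\mathrm{Im}\,z|$ for $k\ge2$. Hence $\mathrm{Im}\,\Lambda(z)/\mathrm{Im}\,z<1-|z|^{-2}\le0$, and $\Lambda(z)$ is not real. For real $0<|z|<1$ we have $\Lambda'(z)\le1-z^{-2}<0$. Also $\Lambda(1)=0$ and, by Abel's theorem, $\Lambda(-1)=-\kappa_c$. Consequently $D(z)+\lambda z$ has no zero in the closed unit disc if $0<\lambda<\kappa_c$. If $\lambda>\kappa_c$, it has exactly one zero there, which lies in $(-1,0)$.

We use Wiener's lemma in the form due to Jaffard \cite{Jaf}: if a power series has coefficients $O(n^{-s})$, $s>1$, and no zero in the closed unit disc, then its reciprocal has coefficients $O(n^{-s})$. For $0<\lambda<\kappa_c$ it gives
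\begin{equation}\label{h}
\frac z{D(z)+\lambda z}=\sum_{j\ge1}h_jz^j,\qquad |h_j|\le Cj^{-1-\alpha},\qquad \sum_{j\ge1}h_j=\frac1\lambda .
\end{equation}
The kernel $h\in\ell^1$ depends continuously on $\lambda$. Every sequence bounded in the past satisfies
\begin{equation}\label{rep}
u_n=\sum_{j\ge1}h_jr_{n-j},\qquad r_k=Lu_k+\lambda u_k .
\end{equation}

We need stability in the presence of a torque $S_n$, that is, for the equation
\begin{equation}\label{tor}
Ly_n+S_n+\kappa\sin y_n=0 .
\end{equation}
For a constant torque $|S|<\kappa$ it has the equilibrium $y^*(S)=-\arcsin(S/\kappa)$, at which $\lambda$ equals $\lambda(S)=\sqrt{\kappa^2-S^2}$.

\begin{lemma}\label{L1}
Let $\mathcal S\subset(-\kappa,\kappa)$ be a compact set on which $\lambda(S)<\kappa_c$. For every sufficiently small $\delta>0$ and every $A>0$ there are $\eta>0$ and an integer $\ell$ such that the following holds for all $S\in\mathcal S$.

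(a) Let $|y_k|\le A$ for $k<n$. For $n-\ell\le k<n$ let (\ref{tor}) hold, with $|S_k-S|\le\eta$ and $|y_k-y^*(S)|\le\delta$. Then $|y_n-y^*(S)|\le\delta/2$.

(b) Let $y$ be bounded and $S_k\to S$. If (\ref{tor}) and $|y_k-y^*(S)|\le\delta$ hold for all large $k$, then $y_k\to y^*(S)$.
\end{lemma}

\begin{proof}
Apply (\ref{rep}) to $u=y-y^*(S)$ with $\lambda=\lambda(S)$. Where (\ref{tor}) holds, $|r_k|\le|S_k-S|+\kappa u_k^2/2$. In case (a) this gives
\[
|u_n|\le\|h\|_1(\eta+\kappa\delta^2/2)+C(A+1)\sum_{j>\ell}|h_j| .
\]
The kernels with $S\in\mathcal S$ form a compact subset of $\ell^1$. Require $\kappa\delta\|h\|_1\le1/2$ for all of them, and then take $\eta$ small and $\ell$ large. In case (b) the number $a=\limsup|u_n|\le\delta$ satisfies $a\le\|h\|_1\kappa a^2/2\le a/4$, so $a=0$.
\end{proof}

\begin{theorem}\label{T1}
Let $0<K<K_c(\alpha)$. Then the origin is asymptotically stable and every set $B(M,m)$ is open. For $p_0\in B(M,m)$,
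\begin{align}
y_n&\sim-\frac{2\pi M}{K\Gamma(2-\alpha)}\,n^{1-\alpha},
&p_n&\sim\frac{2\pi M}{\Gamma(3-\alpha)}\,n^{2-\alpha}&&(M\ne0),\label{asdt}\\
y_n&\sim\frac{2\pi m(\alpha-1)}{K\Gamma(2-\alpha)}\,n^{-\alpha},
&p_n&\sim\frac{2\pi m}{\Gamma(2-\alpha)}\,n^{1-\alpha}&&(M=0,\ m\ne0),\label{asct}\\
y_n&=O(n^{-1-\alpha}),&p_n&=O(n^{-\alpha})&&(M=m=0).\label{fast}
\end{align}
If $K>K_c(\alpha)$, there is $\delta>0$ such that every trajectory with $p_0\ne0$ leaves the strip $|x|\le\delta$. Likewise, a trajectory from any $B(M,m)$ leaves the strip $|y|\le\delta$ after any nonzero extra kick applied at a sufficiently late time.
\end{theorem}

\begin{proof}
Let $K<K_c$. Put $\tilde y_n=y_n$ for $n\ge1$ and $\tilde y_n=0$ for $n\le0$. For $n\ge1$ this sequence solves (\ref{tor}) with the torque $T_n\to0$. Let $p_0\in B(M,m)$ and use Lemma~\ref{L1} with $\mathcal S=\{0\}$ and $A=1+\sup|\tilde y_n|$. Each $y_k$ is continuous in $p_0$. So at some large time, after which the torque stays below $\eta$, the hypotheses of (a) hold for all nearby momenta. By induction they hold forever, and (b) gives convergence. Thus $B(M,m)$ is open. For $p_0=0$ the same argument with arbitrarily small $\delta$ gives asymptotic stability.

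To find the rates, apply (\ref{rep}) to $\tilde y$ with $\lambda=\kappa$. Here $r_k=0$ for $k<0$, $r_0=y_1$, and $r_k=-T_k+\kappa(y_k-\sin y_k)$ for $k\ge1$. Let $s=\alpha-1$, $\alpha$, $\alpha+1$ in the three cases, and let $\omega_n=(1+n)^{-s}$. Splitting the sum at $k=n/2$ and using (\ref{h}), we get $\sum_{0\le k<n}|h_{n-k}|\omega_k\le C\omega_n$. Since $T_k=O(\omega_k)$ and $y_k-\sin y_k=o(|y_k|)$, it follows that
\[
\max_{1\le k\le n}\frac{|y_k|}{\omega_k}\le C+\frac12\max_{1\le k\le n}\frac{|y_k|}{\omega_k}.
\]
Hence $y_n=O(\omega_n)$. In the first two cases we then have $r_k\sim-T_k$. The terms of (\ref{rep}) with $j>n/2$ sum to $o(\omega_n)$, and dominated convergence in the remaining terms gives $y_n\sim-T_n/\kappa$. Finally, by (\ref{mom}),
\[
\frac{p_n}{\Gamma(\alpha)}=2\pi M\sum_{j=0}^{n-1}Q_j+2\pi mQ_{n-1}+O\bigl(n^{-\min(s,\alpha)}\bigr).
\]
Formulas (\ref{asdt})--(\ref{fast}) now follow from (\ref{asy}).

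Let $K>K_c$, and suppose that the perturbed trajectory stays in the strip. Count time from the moment of the perturbation. The difference $\xi$ of the two trajectories is bounded, vanishes for $n\le0$, and has $\xi_1\ne0$. It solves $L\xi_n+\kappa\xi_n=e_n\xi_n$ for $n\ge1$, with $|e_n|\le\kappa\delta^2$. Its generating function $\Xi$ satisfies
\[
(D(z)+\kappa z)\,\Xi(z)=\xi_1z+z\sum_{n\ge1}e_n\xi_nz^n .
\]
Let $z_0$ be the zero of $D(z)+\kappa z$, and fix $a\in(|z_0|,1)$. For small $\delta$, Parseval's identity on $|z|=a$ gives $\sum\xi_n^2a^{2n}\le C\xi_1^2$. Setting $z=z_0$ and using the Cauchy--Schwarz inequality, we obtain $|\xi_1|\le C\delta^2|\xi_1|$. This is impossible for small $\delta$.
\end{proof}

The three cases are the ASDTs, the ASCTs and the fast converging trajectories. The exponents agree with those measured in \cite{ET,E11}. The approximation in \cite{ET} has $\Gamma(\alpha)/(\alpha-1)$ in place of $1/\Gamma(3-\alpha)$ in (\ref{asdt}). It is too large by the factor $\pi(2-\alpha)/\sin\pi(2-\alpha)$, which is about $1.017$ at $\alpha=1.9$ and is unbounded as $\alpha\to1$. For $\alpha=1.4$, $m=1$ and $n=10^5$, the expression for $p_n$ in (\ref{asct}) is approximately $0.042$, the value reported for the ASCT in Fig.~1f of \cite{ET}.

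Theorem~\ref{T1} does not yet show that any basin other than $B(0,0)$ is nonempty. The next two sections deal with this question.

\section{Transition from a saddle to a sink}

For the constant torque $S=\kappa\cos\sigma$, $0<\sigma\le\pi/2$, eq.~(\ref{tor}) has a saddle at $3\pi/2-\sigma$. The next equilibrium is $3\pi/2+\sigma=2\pi+y^*(S)$. They are connected when the potential well is shallow, either because $\kappa$ is small or because the torque is close to $\kappa$. The proof uses an energy which depends on the history, as in viscoelasticity \cite{Daf}.

\begin{lemma}\label{L2}
There is $\lambda_0=\lambda_0(\alpha)>0$ with the following property. Let $0<\sigma\le\pi/2$, $\kappa\sigma\le\lambda_0$, and $3\pi/2-\sigma<\beta<3\pi/2$. Let $y$ solve (\ref{tor}) for all $n\in\mathbb Z$ with $S_n=\kappa\cos\sigma$. Suppose that $\pi/2\le y_n\le\beta$ for $n\le0$ and $y_0=\beta$. Then $\pi/2\le y_n\le3\pi$ for all $n$, and $y_n\to3\pi/2+\sigma$.
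\end{lemma}

\begin{proof}
For $w=y-3\pi/2$ the equation reads $Lw_n=-f(w_n)$, where $f(w)=\kappa(\cos\sigma-\cos w)$.

First consider the past. For $n\le0$ the sequence $\xi=w+\sigma$ satisfies $L\xi_n=c_n\xi_n$ with $c_n\ge c>0$. Suppose that $\zeta$ is bounded on $n\le0$, that $\zeta_0\le0$, and that $L\zeta_n\ge c\zeta_n$ whenever $n<0$ and $\zeta_n>0$. Then $\zeta\le0$ on $n\le0$, because $L\zeta_n\le|d_1|\epsilon$ at any $n<0$ where $\zeta_n$ is within $\epsilon$ of its supremum. Apply this to $-\xi_n$ and to $\xi_n-\xi_0e^{\mu n}$, where $\mu>0$ is so small that $\Lambda(e^{-\mu})\le c$. We get $0\le\xi_n\le\xi_0e^{\mu n}$ for $n\le0$. In particular, all sums over the past below converge.

From now on the constants $C$ depend only on $\alpha$. Put $I=[-\sigma,3\sigma]$ and $\lambda=3\kappa\sigma$. Redefine $f$ outside $I$ by continuing it linearly with slope $\lambda$ on both sides, and let $w_n$, $n>0$, evolve with this $f$. It suffices to prove that the modified solution stays in $I$ and tends to $\sigma$. The new $f$ has Lipschitz constant $\lambda$. Its primitive $U$ with $U(-\sigma)=0$ satisfies $U(3\sigma)=2\kappa\cos\sigma\,(2\sigma-\sin2\sigma)\ge0$. Since $f(-\sigma)=0$ and $f(3\sigma)\ge0$, we have $U\ge0$ outside the interior of $I$.

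On $I$, with $t=|w-\sigma|$,
\[
|f(w)|=2\kappa\Bigl|\sin\frac{w+\sigma}2\,\sin\frac{w-\sigma}2\Bigr|\ge\frac{2\kappa}{\pi^2}\,t(2\sigma-t).
\]
So $|f(w)|\ge(\lambda/15)\,\mathrm{dist}(w,\{-\sigma,\sigma,3\sigma\})$ on the whole line. Hence every interval of length $l$ contains a point where $|f|\ge\lambda l/120$.

With $v_n=w_n-w_{n-1}$, define
\[
G_n=\sum_{j\ge1}q_j(v_n-v_{n-j})^2,\qquad E_n=\frac12\sum_{i\ge0}Q_iv_{n-i}^2+U(w_n).
\]
By (\ref{L}) the equation is $\sum_jq_j(v_n-v_{n-j})=-f(w_{n-1})$. The Cauchy--Schwarz inequality and multiplication by $v_n$ give, respectively,
\begin{equation}\label{en}
f(w_{n-1})^2\le G_n,\qquad E_n-E_{n-1}\le-\tfrac12G_n+\tfrac12\lambda v_n^2 .
\end{equation}
It remains to absorb the last term, which comes from the discreteness of time. For any integer $J\ge1$,
\[
v_n=\frac{w_n-w_{n-J}}J+\frac1J\sum_{j=0}^{J-1}(v_n-v_{n-j}),\qquad\text{so}\qquad
v_n^2\le\frac{2(w_n-w_{n-J})^2}{J^2}+\frac{2G_n}{Jq_J}.
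\]
Between $w_{n-J}$ and $w_n$ there is a point where $|f|\ge\lambda|w_n-w_{n-J}|/120$. This point lies between $w_{k-1}$ and $w_k$ for some $n-J<k\le n$, so there $|f|\le G_k^{1/2}+\lambda|v_k|$. Thus
\[
(w_n-w_{n-J})^2\le C\sum_{n-J<k\le n}(\lambda^{-2}G_k+v_k^2).
\]
Summation over the past and (\ref{asy}) yield
\[
\sum_{k\le n}v_k^2\le\frac CJ\sum_{k\le n}v_k^2+C\Bigl(\frac1{\lambda^2J}+J^{\alpha-1}\Bigr)\sum_{k\le n}G_k .
\]
Take $J=\lceil\lambda^{-2/\alpha}\rceil$. Since $\alpha<2$, for small $\lambda_0$ we obtain
\[
\lambda\sum_{k\le n}v_k^2\le C\lambda^{2/\alpha-1}\sum_{k\le n}G_k\le\frac12\sum_{k\le n}G_k .
\]
As $E_n\to0$ for $n\to-\infty$, (\ref{en}) implies
\[
U(w_n)\le E_n\le-\frac14\sum_{k\le n}G_k\le-\frac14f(w_0)^2<0\qquad(n\ge1).
\]
Therefore $w_n\in I$ and $\sum G_k<\infty$. So $f(w_n)\to0$. The only zero of $f$ at which $U<0$ is $\sigma$.
\end{proof}

\section{Attracting slow diverging trajectories (ASDT)}\label{S5}

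\begin{theorem}\label{T2}
Let $1<\alpha<2$.

(i) For every $0<K<K_c(\alpha)$ there are $M_0$ and $C$ such that, for each integer $M$ with $|M|\ge M_0$, some basin $B(M,m)$ contains an open interval of momenta with $|p_0|\le C|M|^{1/(\alpha-1)}$.

(ii) There is $K_0(\alpha)>0$ such that, for $0<K\le K_0(\alpha)$, every $M\ne0$ has a nonempty open basin $B(M,m)$. The basins $B(0,\pm1)$ of ASCTs are then nonempty as well.
\end{theorem}

By (\ref{asdt}), different values of $M$ give different attractors on the cylinder. Thus infinitely many ASDTs coexist, and for large $P$ at least $cP^{\alpha-1}$ of them are reached from $|p_0|\le P$.

The rest of this section is the proof. Because of the symmetry $x\to-x$ we take $M\ge1$. The case $M=0$ is treated in Sec.~\ref{small}. With a small $\sigma\in(0,\pi/2)$, to be fixed independently of $M$, put
\[
\beta=\frac{3\pi}2-\frac\sigma2,\qquad \tau=-\kappa\sin\beta=\kappa\cos\frac\sigma2 .
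\]

\subsection{Choice of the offset}

Call an offset \emph{critical} if there are $\nu\ge1$ and a sequence $u$ with this offset such that
\begin{equation}\label{crit}
u\text{ is a subsolution at }1,\dots,\nu,\qquad u_n\le\beta\quad(1\le n\le\nu+1),\qquad u_\nu=\beta .
\end{equation}
If $m$ is critical, then $\tau\le Lu_\nu\le2\pi MQ_\nu-(2\pi m+\beta)q_\nu$. Since $Q_\nu\to0$ and $q_\nu>0$, large offsets are not critical. On the other hand, $\nu=1$ and $u_1=u_2=\beta$ show that $m$ is critical if $2\pi MQ_1-(2\pi m+\beta)q_1\ge\tau$. We can therefore fix $m$ so that \emph{$m$ is not critical and $m-1$ is critical}. For large $M$ the offset $0$ is critical, and we take $m\ge1$.

Let $u$ have offset $m-1$ and satisfy (\ref{crit}). The torque which its past exerts at time $\nu+i$ is
\[
R_i=\sum_{k<\nu}d_{\nu+i+1-k}(u_k-\beta),\qquad R_0\ge Lu_\nu\ge\tau .
\]
The numbers $u_k-\beta$, $k<\nu$, change sign only once. There is $k_0\le0$ such that they are at most zero for $k>k_0$ and exceed $2\pi M(k_0-k)$ for $k\le k_0$. Put $j=\nu+1-k$ and $j_0=\nu+1-k_0>\nu$. By (\ref{rho}), all terms of
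\[
R_i-\rho_i(j_0)R_0=\sum_{k<\nu}d_j\,[\rho_i(j)-\rho_i(j_0)]\,(u_k-\beta)
\]
are nonnegative. Hence
\begin{equation}\label{R}
R_i\ge\tau\rho_i(j_0)+2\pi M\sum_{j>j_0}(j-j_0)\,d_j\,[\rho_i(j)-\rho_i(j_0)] .
\end{equation}
In particular,
\begin{equation}\label{R1}
R_i>0,\qquad R_i\ge\tau(1-C_0i/\nu).
\end{equation}
We also need a bound which does not involve $\nu$. Let $0<t<1$ and $i\ge1$. If $\rho_i(j_0)<1-t$, then $j_0<C_0i/t$. For $j\ge2C_0i/t$ we then have $j-j_0\ge j/2$ and $\rho_i(j)-\rho_i(j_0)\ge t/2$. So (\ref{R}) and (\ref{asy}) give in all cases
\begin{equation}\label{R2}
R_i\ge\min\{(1-t)\tau,\ c_tMi^{1-\alpha}\},
\end{equation}
where $c_t>0$ depends only on $t$ and $\alpha$.

\subsection{A subsolution with offset $m$}\label{ramp}

The sequence $u-2\pi$ has offset $m$ and equals $\beta-2\pi$ at time $\nu$. We use the torque $R_i$ to lift it to the level $\pi/2$. The constants $C_1,C_2,c_2,c_3$ below depend only on $\alpha$.

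For an integer $J\ge1$ put $H=\pi+\sigma/2$, $a=2H/(J(J+1))$, and
\[
\varphi_i=aJ\,i_+-a\sum_{k=1}^J(i-k)_+ .
\]
This sequence is nondecreasing and concave for $i\ge0$, and $\varphi_i=H$ for $i\ge J$. Define
\begin{equation}\label{ubar}
\bar u_n=u_n-2\pi\quad(n\le\nu),\qquad \bar u_{\nu+i}=\beta-2\pi+\varphi_i\quad(i\ge1).
\end{equation}
Then $\bar u_n\le\beta$ for $n\ge1$, and $\bar u_n=\pi/2$ for $n\ge n_1:=\nu+J$. By comparison, $\bar u$ is a subsolution at $1,\dots,\nu$. For $i\ge1$,
\[
L\bar u_{\nu+i}=R_i+L\varphi_i,\qquad
L\varphi_i\ge a\Bigl(JQ_i-\sum_{0\le j<\min(i,J)}Q_j\Bigr).
\]
By (\ref{asy}) there is $C_1\ge1$ with $\sum_{j<i}Q_j\le C_1iQ_i$ for all $i\ge1$. Consequently
\[
L\varphi_i\ge c_2J^{-\alpha}\quad\Bigl(1\le i\le\frac J{2C_1}\Bigr),\qquad
L\varphi_i\ge-C_2J^{-\alpha}\quad(i\ge1).
\]
For $i>J/(2C_1)$ concavity gives $\varphi_i\ge\pi/(2C_1)$. If $\sigma\le\pi/(2C_1)$, then for these $i$
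\[
1+\sin\bar u_{\nu+i}=1-\cos(\varphi_i-\sigma/2)\ge c_3:=1-\cos\frac{\pi}{4C_1}.
\]
Let $J$ be the least positive integer with $C_2J^{-\alpha}\le c_3\kappa/2$, and put $\gamma=\min\{c_2J^{-\alpha},c_3\kappa/2\}$. Then $L\varphi_i+\kappa\sin\bar u_{\nu+i}$ is at least $\gamma-\kappa$ for all $i\ge1$, and it is positive for $i\ge J$. Since $R_i>0$, the sequence $\bar u$ is a subsolution at all $n\ge1$ provided that $R_i\ge\kappa-\gamma$ for $1\le i<J$.

Choose $t$ and $\sigma$ so small that $(1-t)\tau\ge\kappa-\gamma$. By (\ref{R2}) it then suffices that
\begin{equation}\label{cond}
c_tMJ^{1-\alpha}\ge\kappa .
\end{equation}
For any $K$ this holds when $M$ is large. If $\kappa\le1$, then $J\le C\kappa^{-1/\alpha}$ and $\gamma\ge c\kappa$, with constants depending only on $\alpha$. In that case $t$ and $\sigma$ can be chosen independently of $K$, and (\ref{cond}) follows from $M\ge C\kappa^{1/\alpha}$. So for small $K$ it holds for every $M\ge1$.

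\subsection{Trajectories near the saddle}

Assume (\ref{cond}). Apply Perron's construction with offset $m$, bound $\beta$ and $\mathcal N=\{n\ge1\}$. It gives a subsolution $Y\ge\bar u$. Since $m$ is not critical, $Y_n<\beta$ for all $n\ge1$. Hence $Y$ is a trajectory of (\ref{rot}), and $\pi/2\le Y_n<\beta$ for $n\ge n_1$.

For $n_2>n_1$, repeat the construction with $\mathcal N=\{1\le n<n_2\}$ and the prescribed value $\beta$ at $n_2$. The sequence $Y$, with its value at $n_2$ raised to $\beta$, is admissible. Again the supremum is below $\beta$ on $\mathcal N$, so it is the initial part of a trajectory $y$ of (\ref{rot}). We claim that
\begin{equation}\label{W}
y_{n_2}=\beta,\qquad y_n\le\beta\quad(1\le n\le n_2),\qquad Y_n\le y_n\le Y_n+2\pi\quad(n\le n_2).
\end{equation}
Only the last inequality needs proof. Let $Z_n=\max(Y_n,y_n-2\pi)$ for $1\le n<n_2$, and $Z_n=Y_n$ otherwise. We have $Z\ge Y$. We also have $Z_n\ge y_n-2\pi$ for all $n\le n_2$, because $Y_{n_2}\ge\pi/2>\beta-2\pi$. By comparison $Z$ is a subsolution on $n\ge1$, and it does not exceed $\beta$ there. The maximality of $Y$ gives $Z\le Y$, which proves the claim.

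\subsection{Small values of $K$}\label{small}

Let $K$ be so small that $K<K_c$, $\kappa\pi/2\le\lambda_0$, and (\ref{cond}) holds for all $M\ge1$. Fix $M$ and let $n_2\to\infty$. Replace the values of $y$ at $n\le0$ by zero, so that $y$ solves (\ref{tor}) with the torque $T_n\to0$.

Since $\bar u_n\le y_n\le\beta$ for $1\le n\le n_2$, the numbers $y_{n_2+j}$, $j\le0$, are bounded uniformly in $n_2$. By the equation they are also bounded for each fixed $j>0$. Along a subsequence they converge for every $j$. As $\sum|d_j|<\infty$, the limit solves (\ref{tor}) with zero torque. It satisfies the hypotheses of Lemma~\ref{L2} with $\pi/2$ in place of $\sigma$, so it tends to $2\pi$. For a large $n_2$ in the subsequence, $y-2\pi$ therefore satisfies the hypotheses of Lemma~\ref{L1}(a) with $\mathcal S=\{0\}$ at some time after $n_2$. By induction and Lemma~\ref{L1}(b), $y_n\to2\pi$. Thus $B(M,m+1)\ne\emptyset$.

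For $M=0$ the offset $m=0$ is not critical, since $-\beta q_\nu<\tau$. Take $\bar u_n=s\min(n_+,J)$ with $s=\pi/(2J)\le\kappa$. For $1\le n<J$ we have $L\bar u_n>0$ and $\sin\bar u_n\ge0$. For $n\ge J$ we have $L\bar u_n\ge-s$ and $\sin\bar u_n=1$. So $\bar u$ is a subsolution, and the same argument gives $B(0,1)\ne\emptyset$. Together with Theorem~\ref{T1}, this proves (ii).

\subsection{The memory torque for large $M$}\label{mem}

Now let $K>0$ be arbitrary. Decrease $\sigma$ so that $\kappa\sigma\le\lambda_0$. Put $N=M^{1/(\alpha-1)}$. Constants are independent of $M$, and $o(1)$ refers to $M\to\infty$.

After time $n_1$ the trajectory $Y$ has $|x_n-x_{n-1}-2\pi M|\le\pi$. By (\ref{vel}) with $n=n_1+1$, both $x_1V_\alpha(n)$ and $x_1V_\alpha(2n)$ equal $2\pi M+O(n^{\alpha-1})$. Since $\sup_nV_\alpha(2n)/V_\alpha(n)<1$, this forces $M\le Cn_1^{\alpha-1}$. Thus, for large $M$,
\begin{equation}\label{n1}
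n_1>\nu\ge cN .
\end{equation}

From now on a tilde means that the values at $k<n_1$ are replaced by $\pi$. For $n\ge n_1$ the sequence $\tilde Y$ solves (\ref{tor}) with
\[
S_n=\sum_{k<n_1}d_{n+1-k}(Y_k-\pi).
\]
For fixed $M$, $S_n\to0$ as $n\to\infty$. Write $i=n+1-n_1$, so that $\sum_{k<n_1}d_{n+1-k}=q_i$. From $Y\ge\bar u$,
\begin{equation}\label{Slow}
S_n\ge R_{n-\nu}-2\pi q_i .
\end{equation}
Since $m\ge1$, the positive terms of $S_n$ add up to at most $2\pi MQ_n+\pi q_i/2$. This is bounded by (\ref{n1}). By (\ref{Slow}) and (\ref{R1}), the sum of the absolute values of all terms is bounded too. Then (\ref{rho}) gives
\begin{equation}\label{Svar}
|S_{n+1}-S_n|\le C/i .
\end{equation}
Further, $L\tilde Y_n$ is the increment of the sequence $\sum_jq_j(\tilde Y_n-\tilde Y_{n-j})$, which is bounded by $\pi$. Also $-\kappa\sin Y_n\le\tau$ for $n\ge n_1$. Averaging (\ref{tor}) over $\lceil\sqrt i\,\rceil$ consecutive steps starting at $n$, and using (\ref{Svar}), we get
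\begin{equation}\label{Sup}
S_n\le\tau+C/\sqrt i .
\end{equation}

Let $S_*=\kappa\cos\sigma<\tau$. By (\ref{R1}), (\ref{n1}) and (\ref{Slow}), there is $c_4>0$ such that $S_{n'}>S_*$ at $n'=n_1+\lceil c_4N\rceil$ for all large $M$. \emph{We choose $n_2$ to be the first time after $n'$ at which $S_n\le S_*$}, and let $y$ be the trajectory in (\ref{W}).

The sequence $\tilde y$ solves (\ref{tor}) for $n\ge n_1$ with a torque $S'_n$, and (\ref{W}) gives $0\le S'_n-S_n\le2\pi q_i$. Therefore, uniformly in $n\ge n_2-c_4N/2$,
\begin{equation}\label{sum}
|S_{n+1}-S_n|\le\frac CN,\qquad -o(1)\le S_n\le\tau+o(1),\qquad S'_n=S_n+o(1),\qquad S_{n_2}=S_*+o(1).
\end{equation}
From $S_*<S_{n'}\le2\pi MQ_{n'}+o(1)$ we also get $n_1\le CN$. Applying (\ref{vel}) to the trajectory $y$ at $n=n_1+1$, we find that its initial momentum satisfies $|p_0|\le CN$.

\subsection{Capture}\label{cap}

Let $K<K_c$. We show that $y_n\to2\pi$ for all large $M$. Suppose that this fails for a sequence $M\to\infty$. The numbers $\tilde y_{n_2+j}$ lie in $[\pi/2,\beta]$ for $j\le0$, and by the equation they are bounded for each fixed $j>0$. Along a subsequence they converge for every $j$. By (\ref{sum}) the limit satisfies the hypotheses of Lemma~\ref{L2}. So it stays in $[\pi/2,3\pi]$ and tends to $2\pi+y^*(S_*)$.

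Fix $\tau'\in(\tau,\kappa)$. Take $\delta$, $\eta$ and $\ell$ from Lemma~\ref{L1} for $\mathcal S=[-\tau',\tau']$ and $A=2\pi$. This is possible because $\lambda(S)\le\kappa<\kappa_c$. There is a fixed $j_1>\ell$ such that, for large $M$ in the subsequence and $n_3=n_2+j_1$, we have $|\tilde y_k-2\pi|\le2\pi$ for $k\le n_3$, and
\begin{equation}\label{track}
|y_k-2\pi-y^*(S_k)|\le\delta/2
\end{equation}
for $n_3-\ell\le k\le n_3$.

Suppose that $n>n_3$ and that (\ref{track}) holds for $n_3-\ell\le k<n$. By (\ref{sum}), during the last $\ell$ steps both $S_k$ and $S'_k$ differ from $S_n\in\mathcal S$ by $o(1)$, uniformly in $n$. For large $M$, Lemma~\ref{L1}(a) therefore applies to $\tilde y-2\pi$ with $S=S_n$, and it gives (\ref{track}) for $k=n$. Thus (\ref{track}) holds for all $k\ge n_3$. For fixed $M$ both torques tend to zero, and Lemma~\ref{L1}(b) gives $y_n\to2\pi$. This is a contradiction.

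Hence for all large $M$ the basin $B(M,m+1)$ contains a momentum with $|p_0|\le CN$. It is open by Theorem~\ref{T1}. This completes the proof of Theorem~\ref{T2}. \qed

\section{Cascade of bifurcations type trajectories (CBTT)}

The linearization of (\ref{tor}) at the equilibrium $-\theta$ is the same as that of the FSM at the origin, with $K$ replaced by the effective parameter $K\cos\theta$. A decaying torque therefore acts as an increasing map parameter. The construction of Sec.~\ref{S5} shows that such a sweep takes place on actual trajectories.

\begin{theorem}\label{T3}
Let $K\ge K_c(\alpha)$ and $0<\varepsilon<K_c(\alpha)/2$. For every sufficiently large $M$ there are an open interval of initial momenta, an integer $m'$, times $n_3<n_4$, and angles $\theta_n\in(0,\pi/2)$ such that
\[
|x_n-2\pi(Mn+m')+\theta_n|<\varepsilon\qquad(n_3\le n\le n_4).
\]
Consecutive angles differ by $O(M^{-1/(\alpha-1)})$, and
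\[
K\cos\theta_{n_3}<\varepsilon,\qquad K\cos\theta_{n_4}>K_c(\alpha)-\varepsilon .
\]
\end{theorem}

\begin{proof}
The trajectory of Sec.~\ref{mem} exists for every $K$. Take $\sigma$ so small that also $K\sin\sigma<\varepsilon$, and put $\theta_n=\arcsin(S_n/\kappa)$ and $m'=m+1$. Repeat the argument of Sec.~\ref{cap} with $\delta<\varepsilon$ and
\[
\mathcal S=\{S\in[0,\tau']:\ \Gamma(\alpha)\lambda(S)\le K_c-\varepsilon/2\}.
\]
We have $K\cos\theta_{n_3}=K\sin\sigma+o(1)$. Since $S_n\to0$, there is a first time $n_4>n_3$ with $K\cos\theta_{n_4}>K_c-\varepsilon$. By (\ref{sum}), $S_n\in\mathcal S$ for $n_3\le n\le n_4$, and $\theta_n$ changes by $O(1/N)$ per step. The induction therefore gives (\ref{track}) up to time $n_4$. The stated inequalities are strict and involve finitely many iterates, so they persist on an interval of momenta.
\end{proof}

Thus, at fixed $K$ and $\alpha$, a single trajectory crosses all but an arbitrarily small part of the stability range of the effective parameter. The crossing takes at least $cM^{1/(\alpha-1)}$ steps. At the upper end of this range the characteristic zero reaches $z=-1$, which is the condition for period doubling. This suggests that a CBTT is a slow passage through the bifurcation diagram of (\ref{tor}), with the memory torque as the parameter. We have proved only the stage before the first doubling, and the statement about the subsequent cascade is a conjecture.

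\section{Conclusion}

The FSM obeys a comparison principle, which allows its trajectories to be constructed from boundary value problems. In this way we proved that infinitely many ASDTs with open basins coexist throughout the region $0<K<K_c(\alpha)$, $1<\alpha<2$. The curve $K_c(\alpha)$ cannot be raised, since above it all trajectories of this type are unstable. The two integers $M$ and $m$ account for the three kinds of convergence seen in simulations, and they determine the leading coefficients for the two slow kinds.

The bound $M_0$ comes from a compactness argument and is not explicit. For $K_0(\alpha)<K<K_c(\alpha)$ we have not proved the existence of ASCTs or of ASDTs with $|M|<M_0$, although Theorem~\ref{T1} applies to them whenever they exist. ASDTs of higher period and the later stages of the CBTTs remain to be studied.

\end{document}
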